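\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\title{Maximal curves sharing a subcover with the Hermitian or Skabelund curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every subcover of an $\mathbb F_{Q^2}$-maximal curve is maximal. In this paper the opposite direction is studied. It is shown that a maximal curve is a Galois subcover of the Hermitian curve as soon as one of its subcovers of genus at least $4Q$ is covered by the Hermitian curve. This bound is optimal up to the constant. The Galois subcovers of the Skabelund curves and of the Giulietti--Korchm\'aros curve are characterized in the same way from genus $4Q\log_2Q$ on. In that range, all covers between arbitrary maximal curves are described by inclusions between finite groups of automorphisms.
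\end{abstract}

\noindent
AMS: 11G20, 14H25, 14H37

\section{Introduction}

Let $Q$ be a power of a prime $p$ and let $k=\mathbb F_{Q^2}$. A (projective, absolutely irreducible, nonsingular) curve $\cX$ over $k$ of genus $g(\cX)$ is maximal if its number of rational points $N(\cX)$ equals the Hasse--Weil bound
$$Q^2+1+2g(\cX)Q.$$
By a cover we always mean a nonconstant separable morphism defined over $k$. Ihara \cite{Ih} proved that the genus of a maximal curve is at most $Q(Q-1)/2$, which is the genus of the Hermitian curve $\cH_Q: v^Q+v=u^{Q+1}$. We refer to \cite[Chapter 10]{HKT} for background.

By a theorem of Serre \cite{La}, subcovers of maximal curves are maximal. Most known maximal curves of large genus were found in this way, as Galois subcovers of a few curves with many automorphisms. Besides $\cH_Q$, these include the Giulietti--Korchm\'aros curve $\mathcal{GK}_a$ for $Q=a^3$ \cite{GK}, its generalizations \cite{GGS,BM,MW1}, and the cyclic covers $\tilde{\mathcal S}_q$ and $\tilde{\mathcal R}_q$ of the Suzuki and Ree curves constructed by Skabelund \cite{Sk}, for which $Q=q^2$ and $Q=q^3$ respectively. The genera of all Galois subcovers of the Skabelund curves were determined in \cite{GMQZ,BLM}.

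A list of this kind leaves open whether further maximal curves lie next to it. Such curves could arise as non-Galois subcovers, as maximal covers of a curve on the list, or by alternating these two operations. The closest results are due to Ma and Wang \cite{MW2}. They prove that a cover $\cH_Q\to\cX$ of degree at most $Q/3$, with $g(\cX)\ge2$, is Galois. For $Q\ge125$ they also prove that every maximal curve of genus at least $(Q^{5/3}-2Q+Q^{2/3})/2$ is a Galois subcover of exactly one of two ``sources'', $\cH_Q$ and $\mathcal{GK}_a$, and that covers between such curves lift to automorphisms of the source.

In this paper we show that the lists for the Hermitian, Giulietti--Korchm\'aros and Skabelund curves are closed under both operations, down to linear or almost linear genus.

\begin{theorem}\label{thm:herm}
Let $\pi:\cH_Q\to\cX$ be a cover with $g(\cX)\ge4Q$, and let $f:\cY\to\cX$ be any cover with $\cY$ maximal. Then $\pi$ is Galois and factors through $f$. In particular, $\cY$ is a Galois subcover of $\cH_Q$.
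\end{theorem}

The constant $4$ cannot be replaced by any number smaller than $1/2$, see Remark \ref{rem:sharp}. The assertion that $\pi$ is Galois is already contained in \cite[Theorem B]{MW2}. The point here is the assertion about $\cY$.

\begin{theorem}\label{thm:skab}
Let $\cB$ be one of $\tilde{\mathcal S}_q$, $\tilde{\mathcal R}_q$, $\mathcal{GK}_a$. Let $\pi:\cB\to\cX$ be a cover with $g(\cX)\ge4Q\log_2Q$, and let $f:\cY\to\cX$ be any cover with $\cY$ maximal. Then $\pi$ is Galois and factors through $f$. In particular, $\cY$ is a Galois subcover of $\cB$.
\end{theorem}

Theorem \ref{thm:skab} is deduced from Theorem \ref{thm:source}, which attaches a source to every maximal curve of genus at least $4Q\log_2Q$. For an arbitrary maximal curve we prove only that this source is close to the Hasse--Weil bound. We do not prove that it is always maximal, and we do not determine the genus spectrum.

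The proofs use Ihara's comparison of the points over $\mathbb F_{Q^2}$ and $\mathbb F_{Q^4}$ \cite{Ih}. They also use the idea, familiar from Galois closures of towers \cite{GS}, of controlling splitting and ramification in a compositum simultaneously.

The paper is organized as follows. In section two we estimate the number of rational places of a compositum, and in section three we treat $\cH_Q$. Sources are constructed in section four, and in section five they are determined for $\tilde{\mathcal S}_q$, $\tilde{\mathcal R}_q$ and $\mathcal{GK}_a$.

\section{Composita of maximal function fields}

We work with function fields of one variable over $k$. The constant field $k_F$ of such a field $F$ may a priori be larger than $k$, and degrees of divisors are always taken over $k$. Let $N(F)$ be the number of rational places, that is, of places with residue field $k$, and put
$$\chi(F):=[k_F:k]\,(2g(F)-2).$$
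If $N(F)>0$, then $k_F=k$. For a finite separable extension $F/E$ the Riemann--Hurwitz formula reads $\chi(F)=[F:E]\chi(E)+\deg\Diff(F/E)$. When $k_F=k$, the Hasse--Weil bound takes the form
\begin{equation}\label{eq:HW}
N(F)\le (Q+1)^2+Q\chi(F),
\end{equation}
and $F$ is called maximal if equality holds.

\begin{lemma}\label{lem:comp}
Let $F/E$ and $W/E$ be finite separable extensions inside a common field, and put $Z=WF$. Suppose that $E$ and $F$ are maximal and that $g(E)\ge2$. Let $\varepsilon$ and $\theta$ be real numbers such that
$$N(W)\ge(1-\varepsilon)Q\chi(W),\qquad \theta\ge\frac{(Q+1)^3}{Q^2\chi(E)},\qquad \varepsilon+\theta\ge0.$$
Then $N(Z)\ge(1-\varepsilon-\theta)Q\chi(Z)$.
\end{lemma}

\begin{proof}
Write $d=[F:E]$ and $R=\deg\Diff(F/E)$. Equality in \eqref{eq:HW} for $E$ and $F$ gives
\begin{equation}\label{eq:budget}
dN(E)-N(F)=(d-1)(Q+1)^2-QR.
\end{equation}
The left-hand side is nonnegative, so $R\le d(Q+1)^2/Q$.

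Let $S$ be the sum of the rational places of $E$. Write $\Con_{F/E}(S)=S_1+S_2$, where $S_1$ is the sum of the rational places of $F$ that are unramified over $E$. The divisors $S_1$ and $S_2$ are effective and have disjoint supports. At most $R$ rational places of $F$ are ramified, so $\deg S_2\le dN(E)-N(F)+R$. By \eqref{eq:budget},
\begin{equation}\label{eq:bad}
\deg S_2+QR\le(d-1)(Q+1)^2+R\le d\,\frac{(Q+1)^3}{Q}.
\end{equation}

Now fix a place of $Z$ and let $\hat E,\hat F,\hat W,\hat Z$ be the corresponding completions, so that $\hat Z=\hat W\hat F$. Let $\alpha$ generate the valuation ring of $\hat F$ over that of $\hat E$, and let $\phi$ and $\phi_1$ be its minimal polynomials over $\hat E$ and $\hat W$. The different of $\hat Z/\hat W$ divides $\phi_1'(\alpha)$. This element divides $\phi'(\alpha)$, which generates the different of $\hat F/\hat E$; see \cite[Chapter III, \S6]{Se}. Hence $\Diff(Z/W)\le\Con_{Z/F}(\Diff(F/E))$, and
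\begin{equation}\label{eq:genus}
\chi(Z)\le[Z:W]\chi(W)+[Z:F]R.
\end{equation}

Let $T$ be the sum of the rational places of $W$. Since $T\le\Con_{W/E}(S)$, we have
$$\Con_{Z/W}(T)\le\Con_{Z/F}(S_1)+\Con_{Z/F}(S_2).$$
Thus the part of $\Con_{Z/W}(T)$ lying over the support of $S_2$ has degree at most $[Z:F]\deg S_2$. At every other place in the support of $\Con_{Z/W}(T)$ we have $\hat F=\hat E$, and therefore $\hat Z=\hat W$. Such a place is rational and occurs with coefficient one. Consequently
\begin{equation}\label{eq:points}
N(Z)\ge[Z:W]N(W)-[Z:F]\deg S_2.
\end{equation}
Combining \eqref{eq:bad}, \eqref{eq:genus} and \eqref{eq:points}, we obtain
$$Q\chi(Z)-N(Z)\le[Z:W]\left(\varepsilon Q\chi(W)+[W:E]\frac{(Q+1)^3}{Q}\right).$$
As $[W:E]\le\chi(W)/\chi(E)$, the right-hand side is at most $(\varepsilon+\theta)Q[Z:W]\chi(W)$, which is at most $(\varepsilon+\theta)Q\chi(Z)$.
\end{proof}

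The loss $\theta$ does not depend on the degrees of the extensions, and $W$ and $F$ need not be linearly disjoint over $E$. We will combine Lemma \ref{lem:comp} with the following inequality from \cite{Ih}, whose short proof we recall.

\begin{lemma}\label{lem:ihara}
If a function field with constant field $k$ has genus $g$ and $N$ rational places, then
$$(N-Q^2-1)^2\le g\,(Q^4+1+2gQ^2-N).$$
In particular, if $Q>32$ and $N\ge\frac78Q(2g-2)$, then $g<2Q^2$.
\end{lemma}

\begin{proof}
There are real numbers $a_1,\dots,a_g$ such that $N=Q^2+1-\sum a_i$, while the number of points over $\mathbb F_{Q^4}$ is $Q^4+1-\sum(a_i^2-2Q^2)$. The latter number is at least $N$, and the first claim follows from the Cauchy--Schwarz inequality.

Under the additional hypotheses, suppose that $g\ge2Q^2$. Then $N-Q^2-1\ge\frac74Qg-g>1.7\,Qg$, whereas the right-hand side of the inequality is at most $2.5\,Q^2g^2$. This is a contradiction.
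\end{proof}

\section{Maximal covers of subcovers of $\cH_Q$}

\begin{proof}[Proof of Theorem \ref{thm:herm}]
Put $H=k(\cH_Q)$ and $E=\pi^*k(\cX)$, and fix a separable closure $\Omega$ of $H$. The field $E$ is maximal by Serre's theorem. We claim that every maximal function field $F$ with $E\subseteq F\subseteq\Omega$ is contained in $H$. Applied to the conjugates of $H$ over $E$, the claim shows that $H/E$ is Galois. Applied to an embedding of $k(\cY)$ into $\Omega$ over $E$, it shows that $\pi$ factors through $f$.

If $E=H$, the claim follows from Ihara's bound on the genus of a maximal curve. Otherwise the Riemann--Hurwitz formula gives $Q(Q-1)/2\ge8Q-1$, so that $Q\ge17$. We have $\chi(H)=Q^2-Q-2$ and $N(H)=Q^3+1\ge(Q+1)\chi(H)$. Moreover,
$$\frac{(Q+1)^3}{Q^2\chi(E)}\le\frac{(Q+1)^3}{Q^2(8Q-2)}\le\frac18+\frac1{2Q}.$$
We may therefore apply Lemma \ref{lem:comp} with $W=H$, $\varepsilon=-1/Q$ and $\theta=\frac18+\frac1{2Q}$. It shows that $Z=HF$ has constant field $k$, and that its genus $g$ and its number $N$ of rational places satisfy
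$$N\ge\left(\tfrac74Q+1\right)(g-1).$$

Suppose that $Z\ne H$. Then $g-1\ge Q^2-Q-2$, and in particular $g\ge271$. It follows that
$$N-Q^2-1\ge\tfrac74Q(g-1)-Q-3\ge\left(\tfrac74-\tfrac3g\right)Qg>\sqrt3\,Qg.$$
On the other hand $N\ge Q^3+Q^2+1$, so that $Q^4+1-N\le Q^2(Q^2-Q-1)\le Q^2g$. Lemma \ref{lem:ihara} now gives $(N-Q^2-1)^2\le3Q^2g^2$, a contradiction. Hence $Z=H$, which proves the claim.
\end{proof}

\begin{corollary}\label{cor:noncover}
Let $\cY$ be a maximal curve that is not a Galois subcover of $\cH_Q$. Then no subcover of $\cY$ of genus at least $4Q$ is covered by $\cH_Q$.
\end{corollary}

The corollary applies to $\tilde{\mathcal S}_q$ and $\tilde{\mathcal R}_q$, which are not Galois subcovers of $\cH_Q$ by \cite{GMQZ}. It also applies to $\mathcal{GK}_a$ for $a>2$ by \cite{GK}, and to those of its generalizations that are shown in \cite{MW1} not to be covered by $\cH_Q$.

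\begin{remark}\label{rem:sharp}
Let $Q=a^3$ with $a>2$, and consider the curve $\cX: z^{a^2-a+1}=w^a+w$, of genus $a(a-1)^2/2=(\frac12-o(1))Q$. It is covered by $\cH_Q$ through $z=u^{a+1}$ and $w=v^{a^2}-v^a+v$. It is also covered by
$$\mathcal{GK}_a:\quad x^a+x=y^{a+1},\quad z^{a^2-a+1}=y^{a^2}-y$$
through $w=y^a-y$. Since $\mathcal{GK}_a$ is not covered by $\cH_Q$, the constant $4$ in Theorem \ref{thm:herm} cannot be lowered below $1/2$.
\end{remark}

\section{The source of a maximal curve}

Throughout this section we fix a real number $g_0\ge4Q\log_2Q$, and we call a maximal curve or function field \emph{large} if its genus is at least $g_0$. If a large curve exists, then $Q(Q-1)/2\ge g_0$, which forces $Q>32$. We assume this from now on. Two large curves are \emph{linked} if they can be joined by a finite chain of covers, in either direction, between large curves.

\begin{theorem}\label{thm:source}
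Let $\mathfrak C$ be an equivalence class of linked curves. There exist a curve $\cW$ over $k$ and Galois covers $\pi_{\cX}:\cW\to\cX$, one for each $\cX\in\mathfrak C$, with the following properties.
\begin{enumerate}
\item For every cover $f:\cY\to\cX$ between members of $\mathfrak C$ there is $\sigma\in\Aut_k(\cW)$ such that $f\circ\pi_{\cY}=\pi_{\cX}\circ\sigma$.
\item We have $g(\cW)<2Q^2$ and
$$N(\cW)\ge\left(1-\frac{Q\log_2Q}{2g_0}\right)Q\,(2g(\cW)-2).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F_0$ be the function field of a member of $\mathfrak C$, with separable closure $\Omega$. Consider the graph whose vertices are the large subfields of $\Omega$ over which $\Omega$ is separable, two of them being adjacent if one contains the other. Let $\mathfrak F$ be the connected component of $F_0$. Every member of $\mathfrak C$ has its function field isomorphic to a member of $\mathfrak F$. Let $W$ be the compositum of all fields in $\mathfrak F$. We first show that $W/F_0$ is finite.

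Put $\lambda=\log_2Q>5$, $\eta=Q\lambda/(2g_0)\le1/8$ and $\theta=(Q+4)/(2g_0-2)$. This value of $\theta$ is admissible in Lemma \ref{lem:comp} for every large $E$. Furthermore
\begin{equation}\label{eq:steps}
(\lambda-2)\theta\le\eta,
\end{equation}
since this is equivalent to $Q\lambda\le g_0(2Q+8-4\lambda)$.

Starting from $W_0=F_0$, we construct a strictly increasing sequence of subfields $W_i$ of $W$, finite over $F_0$, such that
\begin{equation}\label{eq:induct}
i<\lambda-3\qquad\text{and}\qquad N(W_i)\ge(1-i\theta)Q\chi(W_i).
\end{equation}
Both conditions hold for $i=0$. Suppose that $W_i\ne W$. Follow a path in $\mathfrak F$ from $F_0$ to a field not contained in $W_i$. On this path there are adjacent fields $E$ and $F$ with $E\subseteq W_i$ and $F\not\subseteq W_i$, and necessarily $E\subseteq F$. Put $W_{i+1}=W_iF$. Lemma \ref{lem:comp} gives the second condition of \eqref{eq:induct} for $i+1$.

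By \eqref{eq:steps} we have $(i+1)\theta\le1/8$. Hence $W_{i+1}$ has constant field $k$, and Lemma \ref{lem:ihara} yields
$$4Q^2>\chi(W_{i+1})\ge2^{i+1}(2g_0-2)>2^{i+1}\cdot32Q.$$
This is the first condition for $i+1$. As $i$ remains bounded, the construction stops. So $W=W_i$ for some $i$, and the curve $\cW$ with function field $W$ has the second property.

If a $k$-automorphism of $\Omega$ maps one member of $\mathfrak F$ to a member of $\mathfrak F$, then it preserves the component $\mathfrak F$, and hence preserves $W$. In particular, $W/F$ is Galois for every $F\in\mathfrak F$. Identifying each $k(\cX)$ with a member $F_{\cX}$ of $\mathfrak F$ defines the covers $\pi_{\cX}$. A cover $f:\cY\to\cX$ gives an isomorphism of $F_{\cX}$ onto a subfield of $F_{\cY}$ that belongs to $\mathfrak F$. This isomorphism extends to an automorphism of $\Omega$, whose restriction to $W$ is the required $\sigma^*$.
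\end{proof}

Following the terminology of \cite{MW2}, we call the curve $\cW$ constructed in this proof the \emph{source} of the curves in $\mathfrak C$. Write $G_{\cX}\subseteq\Aut_k(\cW)$ for the Galois group of $\pi_{\cX}$.

\begin{corollary}\label{cor:groups}
Let $\cX$ and $\cY$ belong to $\mathfrak C$.
\begin{enumerate}
\item The Galois closure of any cover $\cY\to\cX$ has degree less than $2Q^2/(g(\cX)-1)$ over $\cX$.
\item The curves $\cX$ and $\cY$ are isomorphic over $k$ if and only if $G_{\cX}$ and $G_{\cY}$ are conjugate in $\Aut_k(\cW)$.
\item The group $\Aut_k(\cX)$ is isomorphic to $N_{\Aut_k(\cW)}(G_{\cX})/G_{\cX}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:source}, every cover $\cY\to\cX$ is dominated by a Galois cover $\pi_{\cX}\circ\sigma$. The degree of the latter is at most $(g(\cW)-1)/(g(\cX)-1)$, which gives the first item. The other two follow by applying the lifting property to isomorphisms.
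\end{proof}

\section{Maximal covers of subcovers of $\tilde{\mathcal S}_q$, $\tilde{\mathcal R}_q$ and $\mathcal{GK}_a$}

In this section $g_0=4Q\log_2Q$. The three curves can be treated simultaneously with the notation of Table \ref{tab:data}. As usual, $q=2q_0^2$ with $q_0=2^s$ in the Suzuki case, and $q=3q_0^2$ with $q_0=3^s$ in the Ree case.

\begin{table}[h]
\centering
\begin{tabular}{llllll}
\hline
$\cB$ & $\cB_0$ & $Q$ & $r$ & $m$ & $L$\\
\hline
$\tilde{\mathcal S}_q$ & Suzuki curve & $q^2$ & $q$ & $q-2q_0+1$ & $\mathrm{Sz}(q)$\\
$\tilde{\mathcal R}_q$ & Ree curve & $q^3$ & $q$ & $q-3q_0+1$ & $\mathrm{Ree}(q)$\\
$\mathcal{GK}_a$ & $\cH_a$ & $a^3$ & $a^2$ & $a^2-a+1$ & $\mathrm{SU}(3,a)$\\
\hline
\end{tabular}
\caption{Notation for the three curves.}
\label{tab:data}
\end{table}

We use the following facts from \cite{Sk,GMQZ,GK} and \cite[Chapter 12]{HKT}.
\begin{itemize}
\item The curve $\cB_0$ is defined over $\mathbb F_r$ and has $Q+1$ points over $\mathbb F_r$. The cover $\cB\to\cB_0$ is cyclic of degree $m$, totally ramified over these points and unramified elsewhere. We write $O\subseteq\cB(k)$ for the set of ramification points. Further, $2g(\cB)-2=(Q+1)(r-2)$.
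\item The group $A=\Aut_k(\cB)$ has order $Q(Q+1)(r-1)m$. It contains the Galois group of $\cB\to\cB_0$, and $O$ is one of its orbits. The stabilizer of any geometric point outside $O$ has order at most $m$.
\item The group $A$ contains $L$, and the stabilizer in $L$ of a point of $O$ contains an element of order $r-1$.
\end{itemize}

We assume that $\cB$ is large, since otherwise Theorem \ref{thm:skab} is empty. The genus formula then gives $r\ge40$. In each case $Q\le r^3$ and $2m>r+1$. Also, $L$ has no proper subgroup of index less than $Q+1$; see the lists of maximal subgroups recalled in \cite{BLM}, and \cite[Theorem 5.2.2]{KL} for $\mathrm{SU}(3,a)$.

Every $A$-orbit other than $O$ has length at least $Q(Q+1)(r-1)$. By maximality,
\begin{equation}\label{eq:NB}
N(\cB)=(Q+1)+Q(Q+1)(r-1).
\end{equation}
Hence $O':=\cB(k)\setminus O$ is a single orbit.

Call a Galois cover $\cW'\to\cB$ \emph{admissible} if every element of $A$ lifts to a $k$-automorphism of $\cW'$, the cover is unramified outside $O$, and every point of $O'$ splits completely. The ramification index $e$ and the different exponent $d$ of such a cover are the same at all points above $O$. If $n$ is its degree, then
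\begin{equation}\label{eq:RH}
2g(\cW')-2=n(Q+1)\left(r-2+\frac de\right).
\end{equation}

\subsection{Tame admissible covers}

\begin{lemma}\label{lem:tame}
A tamely ramified admissible cover has degree one.
\end{lemma}

\begin{proof}
Here $d=e-1$. Counting the points above $O'$ and using \eqref{eq:HW} and \eqref{eq:RH}, we get
$$nQ(Q+1)(r-1)\le(Q+1)^2+nQ(Q+1)\left(r-1-\frac1e\right).$$
Thus $n/e\le1+1/Q$, and so $n=e$. The $Q+1$ points above $O$ are therefore rational. Adding them to the left-hand side turns the inequality into an equality, so $\cW'$ is maximal.

Let $P_1,P_2,P_3$ be distinct points above $O$. By \cite[Corollary 1.2]{FGT} there is a function $h$ on $\cW'$ with divisor $(Q+1)(P_1-P_2)$. The cover $\cW'\to\cB_0$ is Galois of degree $nm$, because the elements of $A$ lift, and its group fixes each $P_i$. An element of this group multiplies $h$ by a constant, which is $1$ as one sees by evaluating at $P_3$. So $h$ descends to a function of degree $(Q+1)/(nm)$ on $\cB_0$.

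The divisor of this function is $\mathbb F_r$-rational, so after scaling the function is defined over $\mathbb F_r$. It maps the $Q+1$ points of $\cB_0(\mathbb F_r)$ to $\mathbb P^1(\mathbb F_r)$, whence $nm\le r+1$. Since $2m>r+1$, we conclude that $n=1$.
\end{proof}

\subsection{The source of $\cB$}

We will use the fact that $|P|^2<|T|$ for every Sylow subgroup $P$ of a finite nonabelian simple group $T$ \cite[Theorem 3.6]{KLST}. This depends on the classification of finite simple groups. The same inequality then holds for direct powers of $T$.

\begin{proposition}\label{prop:own}
The curve $\cB$ is its own source.
\end{proposition}

\begin{proof}
Let $\cW\to\cB$ be the source, with Galois group $G$. By Theorem \ref{thm:source}, the lifts of the elements of $A$ form a group $\Gamma$ with $\Gamma/G\cong A$, and
$$\tfrac78Q\,(2g(\cW)-2)\le N(\cW)\le|G|\,N(\cB).$$
With \eqref{eq:NB} this gives
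\begin{equation}\label{eq:small}
\frac{2g(\cW)-2}{|G|}\le\frac87(Q+1)\left(r-1+\frac1Q\right).
\end{equation}
The branch locus is $A$-invariant. If it contained an orbit other than $O$, the left-hand side of \eqref{eq:small} would be at least $\frac12Q(Q+1)(r-1)$, which is impossible. Moreover,
$$N(\cW)\ge\tfrac78Q|G|(Q+1)(r-2)>|G|(Q+1).$$
So some rational point of $\cW$ lies above $O'$. Since $\Gamma$ is transitive on the points above $O'$, all of them are rational. Hence $\cW\to\cB$ is admissible.

Suppose that $G\ne1$. Choose $M$ maximal among the proper subgroups of $G$ that are normal in $\Gamma$, and put $\cW'=\cW/M$, $G'=G/M$ and $\Gamma'=\Gamma/M$. Then $\cW'\to\cB$ is admissible. The group $G'$ is a minimal normal subgroup of $\Gamma'$, and hence a direct power of a simple group. From $g(\cW')<2Q^2$ and \eqref{eq:RH} we obtain
\begin{equation}\label{eq:order}
|G'|<\frac{4Q}{r-2}.
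\end{equation}
By the Riemann--Hurwitz formula, \eqref{eq:small} also holds for $\cW'$ and $G'$. Together with \eqref{eq:RH}, it gives $d/e\le(r+6)/7+8/(7Q)$ for this cover.

By Lemma \ref{lem:tame} the cover is wildly ramified. Fix a geometric point $P$ of $\cW'$ above $O$, let $I_0\supseteq I_1\supseteq\cdots$ be its ramification groups in $G'$, and let $j\ge1$ be defined by $I_1=\dots=I_j\ne I_{j+1}$. Hilbert's different formula gives $d\ge e-1+j(|I_1|-1)$, and so
\begin{equation}\label{eq:jump}
\frac{j(|I_1|-1)}{e}\le\frac de-\frac12\le\frac{r+3}{7}.
\end{equation}
Write $e=e_0|I_1|$. The stabilizer $\Gamma'_P$ is an extension of the stabilizer of a point of $O$ in $A$ by $I_0$. It therefore acts on the cotangent space at $P$ through a cyclic group of order $e_0(r-1)m$. The group $I_j/I_{j+1}$ embeds equivariantly into the $j$-th tensor power of this cotangent space \cite[Chapter IV, \S2]{Se}. We distinguish two cases.

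Case 1, $G'$ is abelian. Then $G'$ is an elementary abelian $p$-group, so $e=|I_1|$, and \eqref{eq:jump} gives $j\le2(r+3)/7<r-1$. The group $A$ acts on $G'$ by conjugation. By \eqref{eq:order} all orbits of $L$ have length less than $Q+1$, so $L$ acts trivially. Choose $\gamma\in\Gamma'_P$ lifting an element of $L$ of order $r-1$. It acts on the cotangent space by a primitive $(r-1)$-st root of unity and centralizes $I_j/I_{j+1}$. Hence $r-1$ divides $j$, a contradiction.

Case 2, $G'$ is nonabelian. The $\Gamma'_P$-orbit of a nontrivial element of $I_j/I_{j+1}$ has length at least $e_0(r-1)m/j$. Thus $j(|I_1|-1)\ge e_0(r-1)m$, and \eqref{eq:jump} gives
$$|I_1|\ge\frac{7(r-1)m}{r+3}\ge6m>3r.$$
As $I_1$ is a $p$-subgroup of $G'$, it follows that $|G'|>|I_1|^2>9r^2\ge9Q/r$. This contradicts \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skab}]
Take $F_0=k(\cB)$ in the proof of Theorem \ref{thm:source}. By Proposition \ref{prop:own}, every member of $\mathfrak F$ is contained in $k(\cB)$, and $k(\cB)$ is Galois over it. The field $\pi^*k(\cX)$ belongs to $\mathfrak F$, and so does the image of any embedding of $k(\cY)$ into $\Omega$ over $\pi^*k(\cX)$. The theorem follows.
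\end{proof}

Combining this with Corollary \ref{cor:groups}, we obtain the following complement to \cite{GMQZ,BLM}.

\begin{corollary}
Let $\cB$ be $\tilde{\mathcal S}_q$ or $\tilde{\mathcal R}_q$. Every maximal curve having a common subcover of genus at least $4Q\log_2Q$ with $\cB$ is of the form $\cB/U$, and its genus is given by the formulas in \cite{GMQZ,BLM}. If $g(\cB/U)\ge4Q\log_2Q$, then the $k$-isomorphism class of $\cB/U$ determines $U$ up to conjugation in $A$, and $\Aut_k(\cB/U)\cong N_A(U)/U$.
\end{corollary}

\end{document}
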